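# Level attraction through the ports: exact limits set by loss, noise and delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pair of modes whose coupling can be switched from coherent to dissipative with microwave controls alone would be a useful element of hybrid quantum circuits. Two-tone driving does not provide this, since it only moves anti-resonances. Here, we determine what any other scheme acting through the ports can achieve. We connect a linear multimode system, through lines of power transmission $\eta$, to an arbitrary quantum controller, which may be nonlinear, active or measurement-based. We prove a tight matrix inequality between the resulting effective Hamiltonian and the added noise. For two modes with coherent coupling $g$ and port rates $\kappa_1,\kappa_3$, noiseless level attraction is possible if and only if $g<\sqrt{\kappa_1\kappa_3}\,\eta/(1-\eta^2)$. A beam splitter with two adjustable terminations is then optimal. When this condition fails, we find the minimum noise. Finally, a round-trip delay $\tau$ limits the bandwidth of noiseless attraction to $\pi\sqrt{\kappa_1\kappa_3}/(g\tau)$ at strong coupling, and the constant $\pi$ cannot be improved.

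## I. Introduction

Two modes that exchange energy coherently repel each other in frequency. Two modes that decay into a shared reservoir can instead attract, and merge at exceptional points [1]. Combining both interactions gives non-reciprocity [2], so it is desirable to adjust them in a single device without moving the sample or the magnet.

Driving a cavity mode and a magnon mode with two phase-locked tones was proposed for this purpose [3], and tunable attraction was observed in reflection [4]. Gardin *et al.* [5] then showed that this attraction is an interference effect, and that the coupling remains coherent. They left the all-microwave control of dissipative coupling as an open direction. Later work has developed the control of anti-resonances, including their exceptional points and coherent perfect absorption [6–9].

Changing the modes themselves requires returning some of the emitted field to the system. A shared line gives a phase-dependent coupling [10], and level attraction has been measured between a cavity and a magnon linked through a phase shifter [11]. The elimination of linear feedback loops is well understood [12]. Lossless loops can produce arbitrarily large coherent couplings [13], and propagation loss has been studied in specific looped geometries [14]. General constraints on passive non-Hermitian Hamiltonians are also known [15,16]. However, these results concern either a chosen circuit or a chosen Hamiltonian. To our knowledge, they do not tell whether a given coherent coupling can be overcome through given ports and lines, nor whether a more elaborate controller would help.

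In this work, we answer both questions. We introduce the model in Sec. II. In Sec. III, we bound the effective Hamiltonian and the noise for all controllers, give circuits that attain the bounds, and find the bandwidth allowed by a delay. In Sec. IV, we recover the result of Ref. [5] as a special case and evaluate the limits for its parameters. We conclude in Sec. V. The derivations are given in the appendices.

## II. Theoretical model and observables

*Quantum Langevin equations.* We consider $N$ bosonic modes $a=(a_1,\dots,a_N)^T$ and $M\le N$ controlled ports. In the rotating wave and Markov approximations [17],

$$
\dot a=-iH_0a-K^\dagger p^{\rm in}-L^\dagger d-if,\qquad p^{\rm out}=p^{\rm in}+Ka, \tag{1}
$$

where $H_0=H_{\rm sys}-\frac i2(K^\dagger K+L^\dagger L)$ and $H_{\rm sys}$ is a Hermitian matrix. The $M\times N$ matrix $K$ has rank $M$. The fields $d$ describe intrinsic losses and uncontrolled ports, with $L^\dagger L>0$. The classical force $f$ is a weak probe. Inequalities between matrices refer to the positive semidefinite order, and $\|\cdot\|$ is the largest singular value.

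The cavity magnonics system of Ref. [5] has $a=(c,m)^T$ and

$$
H_0=\begin{pmatrix}\tilde\omega_c&g\\ g&\tilde\omega_m\end{pmatrix},\qquad K=\begin{pmatrix}\sqrt{\kappa_1}&0\\0&\sqrt{\kappa_3}\end{pmatrix}, \tag{2}
$$

with $\tilde\omega_c=\omega_c-\frac i2(\kappa_c+\kappa_1+\kappa_2)$ and $\tilde\omega_m=\omega_m-\frac i2(\kappa_m+\kappa_3)$. Ports 1 and 3 are controlled, and Port 2 is kept for measurements. We label the rows and columns of port matrices by 1 and 3, and write $\kappa=\sqrt{\kappa_1\kappa_3}$. The phases of the modes and ports are chosen so that $g>0$. In the laboratory, this choice amounts to a fixed, possibly non-reciprocal, phase shift in one line.

*Lines and controller.* Each port is connected to a controller by a line of one-way power transmission $0<\eta<1$. The controller receives $b^{\rm in}$ and emits $b^{\rm out}$, with

$$
b^{\rm in}=\sqrt\eta\,p^{\rm out}+\sqrt{1-\eta}\,v,\qquad p^{\rm in}=\sqrt\eta\,b^{\rm out}+\sqrt{1-\eta}\,w. \tag{3}
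$$

Propagation delays are counted as part of the controller. We make three assumptions.

1. The controller is a causal quantum system that interacts with the rest only through $b^{\rm in}$ and $b^{\rm out}$, and the closed-loop equations have a unique solution.
2. The fields $d,v,w$ are in the vacuum state.
3. The loop reaches a steady state, in which the response functions and the normally ordered covariance of $a$ are integrable functions of the time difference. For a periodically modulated controller, they are first averaged over the time origin.

The controller may therefore contain drives, resonators, amplifiers, squeezers, qubits, detectors and classical processing.

*Effective Hamiltonian and noise.* A probe $fe^{-i\omega t}$ changes $\langle a\rangle$ by $\chi(\omega)fe^{-i\omega t}$, together with possible terms in $f^*$ or at other frequencies. We define

$$
H_{\rm eff}(\omega)=\omega-\chi(\omega)^{-1},\qquad P_{jk}(\omega)=\int dt\,e^{i\omega t}\langle\delta a_k^\dagger(0)\,\delta a_j(t)\rangle, \tag{4}
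$$

where $\delta a=a-\langle a\rangle$. Since $H_{\rm eff}$ is built from the whole response matrix, it does not depend on which signal is measured. When it is independent of frequency, its eigenvalues are the complex frequencies of the normal modes.

We call the controller *noiseless* when $P=0$. This is the case for passive linear networks fed with vacuum or coherent drives.

## III. Analysis of the attainable couplings

*Attainable effective Hamiltonians.* The lines enter our results through

$$
\rho=\frac{\eta}{1-\eta^2}.
$$

Consider any controller, and any real frequency at which $\chi$ is invertible. We show in Appendix A that there are unique $M\times M$ matrices $X$ and $\mathcal N\ge0$ such that

$$
H_{\rm eff}=H_0-iK^\dagger XK,\qquad P=\chi K^\dagger\mathcal NK\chi^\dagger, \tag{5}
$$

and that they obey

$$
\boxed{\;(X-\eta\rho)(X-\eta\rho)^\dagger\le\rho\,(\rho+\mathcal N).\;} \tag{6}
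$$

The matrix $\mathcal N$ counts the added noise quanta, referred to the ports.

Conversely, every pair $(X,\mathcal N\ge0)$ that satisfies Eq. (6) and $1+X+X^\dagger>0$ is produced by a stable, memoryless linear controller (Appendix B). The second condition states that the loop has no net gain. It follows from Eq. (6) when $\mathcal N=0$. Hence, the noiseless effective Hamiltonians are exactly those with

$$
\|X-\eta\rho\|\le\rho, \tag{7}
$$

and passive linear networks produce all of them. Nonlinearity, squeezing and measurement do not enlarge this set.

*Threshold for level attraction.* For the system of Eq. (2), we write

$$
H_{\rm eff}=\begin{pmatrix}\Omega_c&g_{cm}\\ g_{mc}&\Omega_m\end{pmatrix},\qquad g_{cm}=g-i\kappa X_{13},\quad g_{mc}=g-i\kappa X_{31}. \tag{8}
$$

Its eigenvalues are

$$
\tilde\omega_\pm=\frac{\Omega_c+\Omega_m}{2}\pm\frac12\sqrt{(\Omega_c-\Omega_m)^2+4g_{\rm eff}^2}, \tag{9}
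$$

where $g_{\rm eff}^2=g_{cm}g_{mc}$ and $\operatorname{Re}g_{\rm eff}\ge0$. A real $g_{\rm eff}$ gives level repulsion. Level attraction of strength $\Gamma>0$ corresponds to $g_{\rm eff}^2=-\Gamma^2$.

We also introduce the damping imbalance $\epsilon=-\operatorname{Im}(\Omega_c-\Omega_m)$. At the centre $X=\eta\rho$ of the set (7), it equals

$$
\epsilon_0=-\operatorname{Im}(\tilde\omega_c-\tilde\omega_m)+\eta\rho(\kappa_1-\kappa_3).
$$

With $n=\|\mathcal N\|$, Eq. (6) implies (Appendix C)

$$
\frac{|g_{\rm eff}-g|^2}{\kappa_1\kappa_3}+\frac{(\epsilon-\epsilon_0)^2}{(\kappa_1+\kappa_3)^2}\le\rho(\rho+n). \tag{10}
$$

No reciprocity is assumed, and Eq. (10) holds at each frequency separately. Noiseless attraction of strength $\Gamma$ therefore requires

$$
g^2+\Gamma^2\le\kappa^2\rho^2. \tag{11}
$$

This allows some $\Gamma>0$ precisely when

$$
\eta>\eta_c=\frac{\sqrt{\kappa^2+4g^2}-\kappa}{2g}. \tag{12}
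$$

When Eq. (11) fails, every controller producing this attraction adds a noise

$$
n\ge\frac{g^2+\Gamma^2}{\kappa^2\rho}-\rho. \tag{13}
$$

*Optimal circuits.* These bounds are attained by a simple family of circuits. Let $\sigma$ be a Hermitian $2\times2$ matrix with eigenvalues $\pm1$. A beam splitter separates the two eigenvectors of $\sigma$, and sends them to terminations with reflection coefficients

$$
c_\pm=\frac{\eta\pm\lambda}{1\pm\eta\lambda}. \tag{14}
$$

For negligible delay, this gives the frequency-independent matrix $X=\eta\rho+\rho\lambda\sigma$. The terminations are passive when $|\lambda|\le1$, and are pure phase shifts when $|\lambda|=1$.

The first useful choice is the Pauli matrix $\sigma=\sigma_x$, for which the beam splitter is a $180^\circ$ hybrid. For real $J$ and $\Gamma$,

$$
\lambda=\frac{\Gamma+i(J-g)}{\kappa\rho}\quad\Longrightarrow\quad g_{cm}=g_{mc}=J-i\Gamma. \tag{15}
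$$

Two attenuators and two phase shifters thus set the coherent coupling $J$ and the dissipative coupling $\Gamma$ anywhere in the disc $(J-g)^2+\Gamma^2\le\kappa^2\rho^2$. The diagonal terms $\Omega_c$ and $\Omega_m$ remain fixed during this tuning. Taking $J=0$ shows that Eq. (11) is also sufficient. For $|\lambda|>1$, quantum-limited amplifying terminations attain Eq. (13) whenever $\Gamma<\kappa(\eta\rho+\frac12)$, for any value of $g$.

The second choice also balances the dampings, which is needed for the levels to merge exactly:

$$
\rho\lambda\sigma=\frac{\sqrt{g^2+\Gamma^2}}{\kappa}\,\sigma_y-\frac{\epsilon_0}{\kappa_1+\kappa_3}\,\sigma_z. \tag{16}
$$

It gives $g_{\rm eff}^2=-\Gamma^2$ and $\Omega_c-\Omega_m=\omega_c-\omega_m$. The real parts of $\tilde\omega_\pm$ then coincide between two exceptional points, located at $\omega_m=\omega_c\pm2\Gamma$. Comparing with Eq. (10), this spectrum can be obtained without noise if and only if

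$$
\frac{g^2+\Gamma^2}{\kappa_1\kappa_3}+\frac{\epsilon_0^2}{(\kappa_1+\kappa_3)^2}\le\rho^2. \tag{17}
$$

*Bandwidth in the presence of a delay.* Suppose now that a signal leaving the ports needs at least a time $\tau$ to return. The bounds above can still be attained at any chosen frequency (Appendix B), but not over an arbitrarily wide band.

Let the controller be noiseless at all frequencies, and let $g_{\rm eff}^2(\omega)\le0$ on an interval of angular width $B$. We show in Appendix D that, for every $\gamma>0$,

$$
2gh\sinh\mu\le\kappa\left(\cosh\mu+\sqrt{1+h^2}\right),\qquad h=\frac2\pi\arctan\frac{B}{2\gamma},\quad\mu=\gamma\tau-\ln\eta. \tag{18}
$$

Denote by $B_{\max}$ the supremum of $B$ over all such controllers and all $\eta<1$. Equation (18) and the passive networks constructed in Appendix E give

$$
4\arctan\sinh\frac{\pi\kappa}{4g}\;\le\;B_{\max}\tau\;\le\;\frac{\pi\kappa}{g}\left[1+O\!\left(\frac\kappa g\right)\right]. \tag{19}
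$$

The lower bound holds for all $g$, and the two sides agree to leading order for $g\gg\kappa$:

$$
B_{\max}=\frac{\pi\sqrt{\kappa_1\kappa_3}}{g\tau}\left[1+O\!\left(\frac\kappa g\right)\right]. \tag{20}
$$

## IV. Physical interpretation

In a two-tone experiment, the field $b^{\rm out}$ does not depend on $b^{\rm in}$. Equation (1) then gives $X=0$ and $H_{\rm eff}=H_0$, which is the conclusion of Ref. [5]. In that experiment, the anti-resonances can attract once the ratio $\delta$ of the drive amplitudes exceeds $g/\kappa$.

Our threshold for the normal modes, $\rho>g/\kappa$, has the same form. The difference is that $\delta$ is set freely by the source, whereas $\rho=\eta+\eta^3+\eta^5+\cdots$ sums the round trips that carry the field of one mode to the other. A single pass from Port 1 to Port 3 keeps only the first term, and cannot give attraction when $g>\kappa$. Recirculation removes this restriction, and the loss of the lines acts as the shared reservoir.

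As an illustration, we evaluate our formulas for the parameters of Ref. [5]: $g/2\pi=20$ MHz, $\kappa_1/2\pi=\kappa_2/2\pi=10$ MHz, $\kappa_3/2\pi=5$ MHz and $\kappa_c/2\pi=\kappa_m/2\pi=1$ MHz. The threshold is $\eta_c\approx0.84$, or $0.76$ dB of one-way loss. For $\eta=0.9$, the first circuit reaches $\Gamma/2\pi\approx27$ MHz, and the second gives exceptional points with $\Gamma/2\pi\approx23$ MHz. For $\eta=0.5$, no controller produces attraction with fewer than 11 added quanta.

The delay is also restrictive. The lower bound in Eq. (19), and Eq. (18) with $\gamma\tau=1.2$, give $1.09<B_{\max}\tau<1.40$. For $\tau=10$ ns, roughly the round trip in one metre of cable, $B_{\max}/2\pi$ lies between 17 and 23 MHz. This is less than the original splitting of 40 MHz, so the circuit should be placed close to the sample.

The noise bound matters mainly at cryogenic temperatures. For passive linear networks, the threshold and the bandwidth limit concern only mean fields, and apply at any temperature.

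## V. Conclusion

We have characterised the effective Hamiltonians that can be imposed on linear modes through lossy lines without adding noise, and bounded the noise required by all others. For a cavity and a magnon, the all-microwave control sought in Ref. [5] is possible without noise exactly when $\eta>\eta_c$, and a beam splitter with two terminations is optimal among all quantum controllers.

Two questions remain open. We have shown that Eq. (6) is attained only for loops without net gain, and $B_{\max}$ is only bracketed when $g$ is comparable to $\kappa$. Schemes that do not act through the ports, such as a modulation of the bias field, lie outside our model, as do nonlinearities of the modes themselves.

## Appendix A: Derivation of the noise inequality

*Response functions.* Let $R_d,R_v,R_w$ be the linear responses of $\langle a\rangle$ to classical displacements of $d,v,w$. The mean may also respond to the complex conjugate of a perturbation. These terms vary oppositely with the overall phase of the perturbation, so they separate from all the identities below.

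The Kubo formula [18] and the first-order expansion of the displacement operator give

$$
\chi_{jk}(t-s)=-i\theta(t-s)\langle[a_j(t),a_k^\dagger(s)]\rangle,\qquad (R_v)_{jk}(t-s)=\langle[a_j(t),v_k^\dagger(s)]\rangle, \tag{A1}
$$

and likewise for $d$ and $w$. Equation (1) shows directly that $R_d=-i\chi L^\dagger$.

*Perturbations hidden from the controller.* Take smooth, compactly supported functions $\alpha(t)\in\mathbb C^N$ and $\beta(t)\in\mathbb C^M$, and apply

$$
f=(i\partial_t-H_0)\alpha+iK^\dagger\beta,\qquad\delta w=\frac{\beta}{\sqrt{1-\eta}},\qquad\delta v=-\sqrt{\frac{\eta}{1-\eta}}\,(\beta+K\alpha). \tag{A2}
$$

Equations (1) and (3) are then solved by shifting $a$ by $\alpha$, $p^{\rm in}$ by $\beta$, and $p^{\rm out}$ by $\beta+K\alpha$. The field $b^{\rm in}$ is unchanged, and so are $b^{\rm out}$ and all the operators of the controller. By uniqueness, the response of $\langle a\rangle$ is exactly $\alpha$.

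Define $\chi_0=(\omega-H_0)^{-1}$ and $T=\sqrt{\eta/(1-\eta)}\,R_v$. In frequency space, the coefficients of $\alpha$ and $\beta$ give

$$
1=\chi\chi_0^{-1}-TK,\qquad 0=i\chi K^\dagger+\frac{R_w}{\sqrt{1-\eta}}-T. \tag{A3}
$$

Where $\chi$ is invertible, the first identity reads $H_{\rm eff}-H_0=\chi^{-1}TK$.

*Form of the effective Hamiltonian.* If $K\xi=0$, Eq. (1) gives

$$
\xi^\dagger(i\partial_t-H_0)a=\xi^\dagger(f-iL^\dagger d). \tag{A4}
$$

Taking the mean yields $\xi^\dagger\chi_0^{-1}=\xi^\dagger\chi^{-1}$. Since $K$ is onto, it follows that $\xi^\dagger\chi^{-1}T=0$. Hence $\chi^{-1}T=-iK^\dagger X$ for a unique $X$.

The fluctuating part of Eq. (A4) annihilates the state, so $\xi^\dagger\chi^{-1}P(\chi^\dagger)^{-1}\xi=0$. The positive semidefinite matrix $\chi^{-1}P(\chi^\dagger)^{-1}$ therefore equals $K^\dagger\mathcal NK$ for a unique $\mathcal N\ge0$. This proves Eq. (5), and Eq. (A3) becomes

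$$
R_v=-i\sqrt{\frac{1-\eta}{\eta}}\,\chi K^\dagger X,\qquad R_w=-i\sqrt{1-\eta}\,\chi K^\dagger(1+X). \tag{A5}
$$

*Lower bound on the fluctuations.* As in the theory of quantum-limited amplifiers [18,19], we compare a fluctuation with a commutator. Let $|\Psi\rangle$ be a purification of the total state, and let $A=\int dt\,\varphi^\dagger(t)\,\delta a(t)$ for a test function $\varphi$.

The vectors $e_k^\dagger(s)|\Psi\rangle$, with $e\in\{d,v,w\}$, are orthonormal in the continuum sense. Moreover, $\langle\Psi|e_k^\dagger(s)=0$, so that $\langle Ae_k^\dagger(s)\rangle=\langle[A,e_k^\dagger(s)]\rangle$. Bessel's inequality for the vector $A^\dagger|\Psi\rangle$ gives

$$
\langle A^\dagger A\rangle+\langle[A,A^\dagger]\rangle\ge\sum_{e,k}\int ds\,\big|\langle[A,e_k^\dagger(s)]\rangle\big|^2. \tag{A6}
$$

The right-hand side is convex in the responses, so the inequality survives an average over the time origin. Since $\varphi$ is arbitrary, Eq. (A1) yields, at each frequency,

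$$
P+i(\chi-\chi^\dagger)\ge R_dR_d^\dagger+R_vR_v^\dagger+R_wR_w^\dagger. \tag{A7}
$$

From Eq. (5),

$$
i(\chi-\chi^\dagger)=\chi\left[L^\dagger L+K^\dagger(1+X+X^\dagger)K\right]\chi^\dagger.
$$

We insert this and Eq. (A5) into Eq. (A7). The terms in $L^\dagger L$ cancel, and removing the outer factors $\chi K^\dagger$ and $K\chi^\dagger$ leaves

$$
\begin{aligned}
\mathcal N&\ge\frac{1-\eta}{\eta}XX^\dagger+(1-\eta)(1+X)(1+X)^\dagger-(1+X+X^\dagger)\\
&=\eta^{-1}XX^\dagger-\eta(1+X)(1+X)^\dagger\\
&=\rho^{-1}(X-\eta\rho)(X-\eta\rho)^\dagger-\rho.
\end{aligned} \tag{A8}
$$

This is Eq. (6).

## Appendix B: Controllers attaining the bound

*Construction.* Let $(X,\mathcal N\ge0)$ satisfy Eq. (6) and $1+X+X^\dagger>0$. Then $1+X$ is invertible, and $S=(1+X)^{-1}X$ has $\|S\|<1$. Define

$$
C=S/\eta,\qquad W=\eta^{-1}(1+X)^{-1}\mathcal N(1+X^\dagger)^{-1}.
$$

The second line of Eq. (A8) is equivalent to $W\ge CC^\dagger-1$. We can therefore choose the controller

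$$
b^{\rm out}=Cb^{\rm in}+(W+1-CC^\dagger)^{1/2}e_1+W^{1/2}e_2^\#, \tag{B1}
$$

where $e_1,e_2$ are vacuum fields and $e_2^\#$ is the column of creation operators. It preserves the commutation relations, and describes a phase-insensitive linear device [19].

Eliminating the loop as in Ref. [12], with $(1-S)^{-1}=1+X$, gives

$$
p^{\rm in}=XKa+\sqrt\eta\,(1+X)W^{1/2}e_2^\#+(\text{vacuum annihilation operators}).
$$

Inserted in Eq. (1), this produces the required $H_{\rm eff}$ and $\mathcal N$. The system is stable because $i(H_{\rm eff}-H_{\rm eff}^\dagger)\ge L^\dagger L>0$.

*Passive case.* Equation (7) implies $1+X+X^\dagger\ge1+2\eta\rho-2\rho=(1-\eta)/(1+\eta)>0$. The identities in Eq. (A8) then show that

$$
\|X-\eta\rho\|\le\rho\iff\|S\|\le\eta. \tag{B2}
$$

In this case we can take $W=0$, and $C$ is the scattering matrix of a passive network.

*Circuits of the main text.* For $X=\eta\rho+\rho\lambda\sigma$, the eigenvalues of $C$ are given by Eq. (14). The condition $1+X+X^\dagger>0$ reads $\rho|\operatorname{Re}\lambda|<\eta\rho+\frac12$. Under this condition, the noise $\mathcal N=\rho\max(0,|\lambda|^2-1)$ is attained. For Eq. (15) with $J=0$ and $|\lambda|>1$, it equals the right-hand side of Eq. (13).

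*Effect of a delay.* With a delay whose phase is compensated at $\omega_0$, $S$ becomes $e^{i(z-\omega_0)\tau}S$ at complex frequency $z$. Its norm remains below one in the upper half-plane, so the loop remains stable. The values of $X$ and $\mathcal N$ at $\omega_0$ are unchanged.

As $\tau\to0$, $\det[z-H_{\rm eff}(z)]$ converges uniformly on compact sets. By Hurwitz's theorem, two poles of the two-mode system converge to Eq. (9), and all the others leave every bounded region.

## Appendix C: Bound on the effective coupling strength

Let $Y=X-\eta\rho$, $s=\max(|Y_{13}|,|Y_{31}|)$ and $t=\max(|Y_{11}|,|Y_{33}|)$. In a $2\times2$ matrix, each diagonal entry shares a row or a column with each off-diagonal entry. Equation (6) thus gives

$$
s^2+t^2\le\|Y\|^2\le\rho(\rho+n). \tag{C1}
$$

Since $\epsilon-\epsilon_0=\kappa_1\operatorname{Re}Y_{11}-\kappa_3\operatorname{Re}Y_{33}$, we have $t\ge|\epsilon-\epsilon_0|/(\kappa_1+\kappa_3)$.

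It remains to show that $\kappa s\ge|g_{\rm eff}-g|$. This is a two-variable case of the Grace–Walsh–Szegő coincidence theorem, which we prove directly. The closed disc $D$ of centre $g$ and radius $\kappa s$ contains $g_{cm}$ and $g_{mc}$. If $g_{\rm eff}=0$, one of them vanishes and the claim follows.

Otherwise, suppose that $g_{\rm eff}\notin D$. Then $-g_{\rm eff}\notin D$ too, because $\operatorname{Re}g_{\rm eff}\ge0$. The map $z\mapsto(z-g_{\rm eff})/(z+g_{\rm eff})$ therefore sends $D$ to a bounded disc that excludes zero. However, $g_{cm}g_{mc}=g_{\rm eff}^2$ implies that the images of $g_{cm}$ and $g_{mc}$ are opposite numbers. This contradicts convexity, and proves Eq. (10).

## Appendix D: Upper bound on the bandwidth

*Continuation to complex frequencies.* Let $P=0$ at all real frequencies. If $\xi^\dagger\chi(\omega)=0$, Eq. (A7) gives $\xi^\dagger R_v=0$, and Eq. (A3) then gives $\xi=0$. Thus $\chi(\omega)$ is invertible, and $i(\chi-\chi^\dagger)\ge\chi L^\dagger L\chi^\dagger>0$.

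By causality and assumption 3, $\chi(z)$ is bounded and analytic for $\operatorname{Im}z>0$, and continuous up to the real axis. Poisson's formula extends the last inequality to this half-plane. Hence $(i\chi)^{-1}$ exists there and has a positive Hermitian part.

We use two standard facts about the Smirnov class [20]. It is an algebra containing all bounded analytic functions and all analytic functions with positive real part. In addition, any of its members with bounded boundary values is bounded, with the same supremum. By the first fact and polarisation, the class contains $z$ and the entries of $\chi^{-1}$.

The delay implies $\chi(t)=\chi_0(t)$ for $t<\tau$, so $e^{-iz\tau}(\chi-\chi_0)$ is bounded. The entries of

$$
e^{-iz\tau}X=iK^{-1}\chi^{-1}\left[e^{-iz\tau}(\chi-\chi_0)\right]\chi_0^{-1}K^{-1}
$$

are therefore in the Smirnov class. They are bounded on the real axis by Eq. (7), and hence in the whole half-plane.

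The maximum principle now extends Eq. (7) to $\operatorname{Im}z>0$, so that $(1+X)^{-1}$ is bounded. Applying it again to $e^{-iz\tau}S$ gives $\|S(z)\|\le\eta e^{-\tau\operatorname{Im}z}$.

Let $\omega_0$ be the centre of the band and $z_0=\omega_0+i\gamma$. Equation (B2), with $\eta$ replaced by $e^{-\mu}$, gives

$$
\|X(z_0)-e^{-\mu}\rho_\mu\|\le\rho_\mu,\qquad\rho_\mu=\frac1{2\sinh\mu}. \tag{D1}
$$

*An inequality for square roots.* Denote by $\langle\cdot\rangle_\gamma$ the average over real $\omega$ with weight $\gamma/\{\pi[(\omega-\omega_0)^2+\gamma^2]\}$. The band has weight $h$. The function $q(z)=g_{cm}(z)g_{mc}(z)$ is bounded and analytic, and $q\le0$ on the band. We claim that

$$
h\,\big|\operatorname{Re}\sqrt{q(z_0)}\big|\le\big\langle|\operatorname{Im}\sqrt q|\big\rangle_\gamma. \tag{D2}
$$

This is a variant of the one-sided weak-type inequality for the Hilbert transform due to Osękowski [21], and we follow the special-function method used for such inequalities [21,22]. Here $\sqrt q$ may have branch points, so the special function must be even.

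For $u=x+iy$ in the first quadrant, define

$$
U(u)=\operatorname{Im}\int_1^u F(u')\,du',\qquad F(u)=\frac2\pi\arccos\frac1u.
$$

The function $F$ maps the quadrant onto the half-strip $0<\operatorname{Re}F<1$, $\operatorname{Im}F>0$. Hence

$$
\partial_xU=\operatorname{Im}F\ge0,\qquad0\le\partial_yU=\operatorname{Re}F\le1.
$$

On the real axis, $U=0$ for $x\ge1$, and $U(0)=-\frac2\pi\int_0^1\operatorname{arcosh}(1/x)\,dx=-1$. On the imaginary axis, $\operatorname{Re}F=1$, so $U(iy)=y-1$.

We extend $U$ to the plane as an even function of both $x$ and $y$. It is continuous, and harmonic off the axes. The jumps of its normal derivative across the axes are $2\operatorname{Re}F\ge0$ and $2\operatorname{Im}F\ge0$, and the points $0,\pm1$ are removable by continuity. Thus $U$ is subharmonic. The properties above also give

$$
U\le|y|\ \text{ everywhere},\qquad U=|y|-1\ \text{ for }x=0,\qquad U\ge0\ \text{ for }|x|\ge1. \tag{D3}
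$$

Set $x_0=|\operatorname{Re}\sqrt{q(z_0)}|$, which we may assume to be nonzero. Since $U(-u)=U(u)$, the function $U(\sqrt{q(z)}/x_0)$ is single-valued, continuous and bounded. It is subharmonic away from the isolated zeros of $q$, and hence everywhere. Its value at $z_0$ is at most its Poisson average, so Eq. (D3) gives

$$
0\le U\big(\sqrt{q(z_0)}/x_0\big)\le\frac{\langle|\operatorname{Im}\sqrt q|\rangle_\gamma}{x_0}-h.
$$

This proves Eq. (D2).

*Estimate of both sides.* On the real axis,

$$
4|\operatorname{Im}\sqrt q|^2=2|q|-2\operatorname{Re}q\le|g_{cm}-g_{mc}^*|^2=\kappa^2|X_{13}+X_{31}^*|^2.
$$

The number $X_{13}+X_{31}^*$ is an off-diagonal entry of the positive matrix $1+X+X^\dagger$. Its modulus is therefore at most half the trace, which is the bounded harmonic function $1+\operatorname{Re}\operatorname{tr}X$.

Let $s=\max(|X_{13}(z_0)|,|X_{31}(z_0)|)$. The argument leading to Eq. (C1), applied to Eq. (D1), gives $\operatorname{Re}X_{jj}(z_0)\le e^{-\mu}\rho_\mu+\sqrt{\rho_\mu^2-s^2}$. Since $1+2e^{-\mu}\rho_\mu=\coth\mu$,

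$$
\big\langle|\operatorname{Im}\sqrt q|\big\rangle_\gamma\le\frac\kappa2\left[1+\operatorname{Re}\operatorname{tr}X(z_0)\right]\le\frac\kappa2\coth\mu+\kappa\sqrt{\rho_\mu^2-s^2}. \tag{D4}
$$

For the other side, $|q|\ge\operatorname{Re}(g_{cm}g_{mc}^*)$ gives, at $z_0$,

$$
x_0^2=\tfrac12\left(|q|+\operatorname{Re}q\right)\ge\operatorname{Re}g_{cm}\operatorname{Re}g_{mc}.
$$

Both real parts are at least $g-\kappa s$, so $x_0\ge g-\kappa s$. Combining this with Eqs. (D2) and (D4), and using the Cauchy–Schwarz inequality,

$$
gh\le\frac\kappa2\coth\mu+\kappa\left(sh+\sqrt{\rho_\mu^2-s^2}\right)\le\frac\kappa2\coth\mu+\kappa\rho_\mu\sqrt{1+h^2}. \tag{D5}
$$

This is Eq. (18).

*Strong coupling.* The right-hand side of Eq. (D5) decreases with $\mu$, so we may replace $\mu$ by $\gamma\tau$ for every $\eta$. Choose $\gamma\tau=\nu=\sqrt{\kappa/g}$. Using $h\le1$ first gives $h=O(\nu)$, and reinserting this gives $h\le\nu[1+O(\nu^2)]$. Then

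$$
B\tau=2\nu\tan(\pi h/2)\le\pi\nu^2\left[1+O(\nu^2)\right],
$$

which is the upper bound in Eq. (19).

## Appendix E: Passive networks approaching the bandwidth limit

*Choice of the coupling.* We measure frequencies from the centre of the band, and set $\zeta=e^{iz\tau}$. Take any $B$ below the lower bound in Eq. (19), and choose angles such that

$$
\frac{B\tau}{4}<\theta_1<\theta_2<\arctan\sinh\frac{\pi\kappa}{4g}.
$$

This limiting width corresponds to the sharp periodic inequality of Strzelecki [22]. We need a bounded function, so that the network tolerates some line loss.

For $0<\ell<1$, let $r_\ell(\zeta)=[(1-\zeta)^2+4\ell\zeta]^{1/2}$ with $r_\ell(0)=1$. Both zeros of the radicand lie on the unit circle. Hence $r_\ell$ is analytic in the unit disc and continuous on its closure. With $\ell_j=\sin^2\theta_j$, define

$$
\hat g(\zeta)=\frac{2g(1-\zeta)}{r_{\ell_1}+r_{\ell_2}}=\frac{g}{\ell_2-\ell_1}\int_{\ell_1}^{\ell_2}\frac{1-\zeta}{r_\ell}\,d\ell. \tag{E1}
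$$

The sum $r_{\ell_1}+r_{\ell_2}$ never vanishes, because $r_{\ell_1}^2=r_{\ell_2}^2$ only at $\zeta=0$, where the sum is 2. Thus $\hat g$ is analytic in the disc and continuous on its closure, with $\hat g(0)=g$.

On the circle $\zeta=e^{2i\phi}$, where $\phi=\omega\tau/2$,

$$
\left(\frac{1-\zeta}{r_\ell}\right)^2=\frac{\sin^2\phi}{\sin^2\phi-\ell}.
$$

It follows that $\hat g$ is purely imaginary on the band $|\omega|\le B/2$. It vanishes only at the centre of the band, where it changes sign.

For $\ell=\sin^2\theta$, the mean of $|\operatorname{Im}[(1-\zeta)/r_\ell]|$ over the circle is

$$
\frac2\pi\int_0^\theta\frac{\sin\phi\,d\phi}{\sqrt{\cos^2\phi-\cos^2\theta}}=\frac2\pi\operatorname{arsinh}(\tan\theta).
$$

For $\theta\le\theta_2$, this is smaller than $\kappa/2g$. Therefore, the function $\hat x=i(\hat g-g)/\kappa$ vanishes at $\zeta=0$, and the mean of $|\operatorname{Re}\hat x|$ over the circle is smaller than $\frac12$.

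*Completion to a passive network.* By Fejér's theorem, there is a real trigonometric polynomial of mean $\frac12$ that exceeds $|\operatorname{Re}\hat x|$ everywhere on the circle. We write it as $\frac12+\operatorname{Re}k(\zeta)$, where $k$ is a polynomial with $k(0)=0$, and set

$$
X(\zeta)=k(\zeta)+\hat x(\zeta)\,\sigma_x.
$$

Then $1+X+X^\dagger>0$ on the circle, and by harmonicity on the closed disc. Hence $S=(1+X)^{-1}X$ is analytic, vanishes at $\zeta=0$, and has a maximum norm $\eta_0<1$.

For any $\eta_0\le\eta<1$, the Schwarz lemma shows that $S/(\eta\zeta)$ is an analytic contraction. The controller $C=S/\eta$ is thus a delay $\tau$ followed by a causal, passive linear network, in general a distributed one.

The loop is stable, since $i(H_{\rm eff}-H_{\rm eff}^\dagger)\ge L^\dagger L$ for $\operatorname{Im}z\ge0$. The Taylor coefficients of $r_\ell$ are absolutely summable, so by Wiener's lemma the response functions are integrable, as required by assumption 3. Finally, Eq. (8) gives $g_{cm}=g_{mc}=\hat g$, so $g_{\rm eff}^2\le0$ on the band. This proves the lower bound in Eq. (19).
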